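\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\vec{\mathcal{P}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\eps}{\epsilon}
\newcommand{\da}{\partial^\alpha}
\newcommand{\ksh}{k^\sharp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dist}{dist}

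\begin{document}
\title{The Number of Glaeser Refinements in Smooth Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One can decide whether closed convex sets $\cK(x)\subset\R^d$, indexed by a compact subset of $\R^n$, have a $C^m$ selection by iterating the Glaeser refinement. Jiang, Luli and O'Neill, extending Fefferman's solution of Whitney's extension problem, bounded the number of iterations by $2d\binom{n+m}{m}+1$.

We determine the exact number for all $m,n,d$. For Whitney's problem it is $\binom{n+m-1}{m}$. For smooth selection with $m\ge1$ it is $d\binom{n+m-1}{m}+d\binom{n+m-2}{m-1}-1$, except for scalar functions on the plane with $m\ge2$, where it is $2m-1$. If no fiber is empty after this many refinements, then the fibers consist exactly of the jets of solutions.
\end{abstract}
\maketitle

\section{Introduction}

Fix integers $m\ge0$ and $n,d\ge1$. Let $C^m(\R^n,\R^d)$ be the space of $\R^d$-valued functions with bounded continuous derivatives up to order $m$.

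\begin{problem}[Smooth Selection]\label{prob}
Given a compact set $E\subset\R^n$ and closed convex sets $\cK(x)\subset\R^d$ for $x\in E$, decide whether some $F\in C^m(\R^n,\R^d)$ satisfies $F(x)\in\cK(x)$ on $E$.
\end{problem}

If $d=1$ and each $\cK(x)$ is a point, this is Whitney's extension problem \cite{W34}. Other special cases include nonnegative extension and systems of linear equations or inequalities; see \cite{JLO}.

We recall the language in which Problem \ref{prob} is solved. Let $\mathcal P$ be the space of polynomials on $\R^n$ of degree at most $m$, let $\vp=\mathcal P^d$, and let $J_xF$ be the Taylor polynomial of degree $m$ of $F$ at $x$. The product $Q\odot_xP=J_x(QP)$ makes $\mathcal P$ a ring $\cR_x$, with maximal ideal $\fm_x$, and makes $\vp$ an $\cR_x$-module. For $s>0$ put
\[
|P|_{x,s}=\Big(\sum_{|\alpha|\le m}s^{2|\alpha|-2m}|\da P(x)|^2\Big)^{1/2}.
\]
Unless we say otherwise, $c$ and $C$ are positive constants depending only on $m,n,d$.

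A \underline{bundle} $H$ over $E$ assigns a possibly empty fiber $H(x)\subset\vp$ to each $x\in E$. A \underline{section} is a $C^m$ function $F$ with $J_xF\in H(x)$ on $E$. Fix any integer
\[
\ksh\ge k_0:=2^{d\binom{n+m-1}{n}}.
\]
A jet $P_x\in H(x)$ belongs to the \underline{Glaeser refinement} of $H$ if for each $\eps>0$ there is a $\delta>0$ with the following property. For every set $S\subset E\cap B(x,\delta)\setminus\{x\}$ of at most $\ksh$ points, there are $P_y\in H(y)$, $y\in S$, such that
\begin{equation}\label{GR}
|P_y-P_z|_{y,|y-z|}\le\eps\quad\text{for distinct }y,z\in S\cup\{x\}.
\end{equation}
We write $H=H_0\supset H_1\supset\cdots$ for the iterated refinements. A bundle equal to its refinement is \underline{Glaeser stable}. By Taylor's theorem, the jets of a section survive every refinement.

Building on work of Glaeser \cite{G58} and Bierstone--Milman--Paw{\l}ucki \cite{BMP}, Fefferman \cite{F06} proved that the bundle of Whitney's problem is stable after $2\dim\mathcal P+1$ refinements, and that it has a section if no fiber has become empty. Fefferman and Luli \cite{FL} treated affine bundles with $d\ge1$. Jiang, Luli and O'Neill \cite{JLO} treated bundles arising from closed regular convex shape fields, and hence Problem \ref{prob}, with the bound $2\dim\vp+1$. A bound of the same form is used in recent work on Carnot groups \cite{DIZ}.

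\begin{problem}\label{prob2}
How many refinements are really needed?
\end{problem}

We know of two earlier answers. For $m=0$ the refinement is the derived mapping of Brown \cite{Br}, who showed that the answer is $d$; we claim nothing new in that case. For Whitney's problem in $C^1(\R^n)$, Klartag and Zobin \cite{KZ} showed that the answer is $n$ or $n+1$. We solve Problem \ref{prob2} for all $m,n,d$, in a class of bundles containing that of \cite{JLO}.

\begin{definition}
A bundle $H$ is \underline{admissible} if the following hold at each $x\in E$.
\begin{itemize}
\item[(A1)] If $P_1,P_2\in H(x)$ and $Q_1\odot_xQ_1+Q_2\odot_xQ_2=1$, then $\sum_iQ_i\odot_xQ_i\odot_xP_i\in H(x)$.
\item[(A2)] For each $P\in H(x)$ there is a $\delta>0$ such that, whenever $0<|y-x|<\delta$, every $P'\in\overline{H(y)}$ with $|P'-P|_{y,|y-x|}<\delta$ lies in $H(y)$.
\end{itemize}
It is \underline{affine} if, in addition, its nonempty fibers are affine subspaces.
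\end{definition}

Condition (A2) is automatic for closed fibers. Let
\[
N=d\binom{n+m-1}{m},\qquad N'=d\binom{n+m-2}{m-1}
\]
be the dimensions of the spaces of $\R^d$-valued homogeneous polynomials of degrees $m$ and $m-1$, with $N'=0$ if $m=0$. Put
\begin{equation}\label{L}
L=\begin{cases}d&\text{if }m=0,\\ 2m-1&\text{if }m\ge2\text{ and }(n,d)=(2,1),\\ N+N'-1&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}[Main Theorem]\label{main}
Let $H$ be an admissible bundle over a compact set $E$. Let $L$ be given by \eqref{L}, or let $L=N$ if $H$ is affine.
\begin{enumerate}
\item $H$ has a section if and only if every fiber of $H_L$ is nonempty.
\item In that case $H_L(x)=\{J_xF:F\text{ is a section of }H\}$ for all $x\in E$, so $H_L$ is Glaeser stable.
\item In every case $H_{L+1}$ is Glaeser stable.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
For all $m,n,d$, with $L$ as in \eqref{L}, there is an instance of Problem \ref{prob} that has no solution although every fiber of $H_{L-1}$ is nonempty. There is also an instance with $H_{L+1}\ne H_L$. Both statements hold with $L=N$ for instances in which every $\cK(x)$ is an affine hyperplane. In particular, for $d=1$ they hold with $L=N$ for Whitney's problem.
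\end{theorem}

For example, in $C^2(\R^3)$ the earlier bound is $21$, while the exact numbers are $6$ for Whitney's problem and $8$ for selection. For fixed $n,d$, the number $L$ has order $m^{n-1}$ rather than $m^n$. As a by-product, $k_0$ replaces the value $\ksh=2^{\dim\vp}$ of \cite{JLO}. We do not determine the optimal $\ksh$.

As in \cite{G58,BMP,F06}, termination is proved by induction on a dimension, and as in \cite{JLO} we work in relative interiors. Our dimension, however, counts only jets of orders $m$ and $m-1$. Its semicontinuity comes from restricting polynomials to hyperplanes. For affine bundles each refinement is charged to one of the $N$ dimensions of order $m$. For convex bundles a refinement can also push a fiber onto its own boundary and uncover a constraint that was invisible before. This accounts for the extra $N'-1$ steps.

Section \ref{sec:app} shows that the bundles of interest are admissible. Sections \ref{sec:fp} and \ref{sec:convex} contain preliminaries. Termination is proved in Sections \ref{sec:term} and \ref{sec:plane}, and sections are constructed in Section \ref{sec:main}. Section \ref{sec:sharp} proves Theorem \ref{sharp}. The one deep result we quote is the finiteness principle for finite sets, Theorem \ref{FP}. We do not use the theorems of \cite{F06} or \cite{JLO}.

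\section{Applications}\label{sec:app}

\subsection{Smooth selection}
The solutions of Problem \ref{prob} are the sections of $H(x)=\{P:P(x)\in\cK(x)\}$. The fibers are closed. The jet in (A1) has value $Q_1(x)^2P_1(x)+Q_2(x)^2P_2(x)\in\cK(x)$ at $x$, so $H$ is admissible. It is affine if the $\cK(x)$ are affine. More generally, any bundle of cosets of $\cR_x$-submodules, as in \cite{F06,FL}, is affine.

\subsection{Shape fields}
A \underline{shape field} is a family of convex sets $\Gamma(x,\lambda)\subset\vp$ increasing in $\lambda>0$. It is \underline{$(C_w,1)$-convex} if the jet in (A1) lies in $\Gamma(x,C_w\lambda)$ whenever $P_1,P_2\in\Gamma(x,\lambda)$, $Q_1\odot_xQ_1+Q_2\odot_xQ_2=1$, and, for some $0<\delta\le1$ and all $|\alpha|\le m$,
\begin{equation}\label{Cw}
|\da(P_1-P_2)(x)|\le\lambda\delta^{m-|\alpha|},\qquad|\da Q_i(x)|\le\delta^{-|\alpha|}.
\end{equation}
The main theorem of \cite{JLO} concerns $H(x)=\bigcup_\lambda\Gamma(x,\lambda)$, where $\Gamma$ is $(C_w,1)$-convex, closed and regular. Taking $\delta$ small and then $\lambda$ large in \eqref{Cw} gives (A1). One of the three regularity conditions provides, for each $\lambda$, a $\delta>0$ such that
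\[
P\in\Gamma(x,\lambda),\quad P'\in H(y),\quad0<|y-x|<\delta,\quad|P'-P|_{y,|y-x|}<\delta
\]
imply $P'\in\Gamma(y,\lambda+1)$. As $\Gamma(y,\lambda+1)$ is closed, (A2) follows. So Theorem \ref{main} applies to all these bundles.

\section{Finiteness principle and weak sections}\label{sec:fp}

Let $\cT_x\subset\vp$ be the space of polynomials homogeneous of degree $m$ about $x$. For $A\in\cT_x$ the norm $|A|:=|A|_{x,s}$ does not depend on $s$. For a subspace $T\subset\cT_x$, let $B_T(\rho)$ be its closed ball of radius $\rho$. Let $\pi_xP$ be the Taylor polynomial of degree $m-1$ of $P$ at $x$. Note that $|P|_{y,s}\le C|P|_{x,s}$ if $|x-y|\le s$. We write $\ri$ for relative interior and freely use its basic properties \cite[\S6]{Ro}.

A \underline{field} on $U\subset\R^n$ is a family $\bP=(P_y)_{y\in U}$ in $\vp$. We identify a $C^m$ function with the field of its jets. Put
\[
[\bP]_U=\sup_{y\ne z}|P_y-P_z|_{y,|y-z|},\qquad\|\bP\|_U=[\bP]_U+\sup_y|P_y|_{y,1},\qquad\osc_x\bP=\lim_{r\to0}[\bP]_{B(x,r)}.
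\]
For a smooth function $\theta$, let $\theta\bP=(J_y(\theta P_y))_y$.

\begin{lemma}\label{fields}
Let $\bP$ be a field on a ball $U\ni x$ with $\|\bP\|_U<\infty$.
\begin{enumerate}
\item If $\theta\in C^\infty(\R^n)$, then $\osc_x(\theta\bP)\le|\theta(x)|\osc_x\bP$ and $\|\theta\bP\|_U\le C_{\theta,U}\|\bP\|_U$.
\item Let $\chi$ be smooth away from $x$ and homogeneous of degree $0$ about $x$. If $P_x=0$, and $\chi\bP$ is given the value $0$ at $x$, then $\osc_x(\chi\bP)\le C_\chi\osc_x\bP$.
\item If $P_y\in B_{\cT_y}(\delta)$ for all $y$, then $\|\bP\|_U\le C\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J_y(\theta P_y)-J_z(\theta P_z)=J_y(\theta(P_y-P_z))+(J_y-J_z)(\theta P_z)$. Leibniz's rule for the first term and Taylor's theorem for the second give (1). For (2), use $|P_z|_{z,|z-x|}\le[\bP]$ and $|\da\chi(z)|\le C_\chi|z-x|^{-|\alpha|}$. If $|y-z|\le|z-x|/2$, apply the same identity. Otherwise estimate $J_y(\chi P_y)$ and $J_z(\chi P_z)$ separately. Part (3) is immediate.
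\end{proof}

Call $K\subset\vp$ \underline{$\cR_x$-convex} if $Q\odot_xP_1+(1-Q)\odot_xP_2\in K$ whenever $P_1,P_2\in K$ and $0<Q(x)<1$. Taking square roots shows that (A1) implies this property, and the property passes to closures. Let $W(K)$ be the span of $K-K$.

\begin{lemma}\label{module}
If $K\neq\emptyset$ is $\cR_x$-convex, then $W(K)$ is a submodule, and $\overline K$ is invariant under translation by $\fm_x\odot_xW(K)$.
\end{lemma}

\begin{proof}
For $P_1,P_2\in K$, the set $K$ contains $\frac12(P_1+P_2)+\fm_x\odot_x(P_1-P_2)$. A closed convex set containing an affine subspace is invariant under translations parallel to it.
\end{proof}

A \underline{weak section} of a bundle $H$ is a field of finite oscillation at each point, with $P_y\in\overline{H(y)}$ for all $y$. It passes \underline{through} $P$ at $x$ if $P_x=P$. By Lemma \ref{module}, weak sections of a bundle with $\cR_y$-convex fibers can be patched by smooth partitions of unity.

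The next theorem is due to Fefferman, Israel and Luli \cite{FIL} for $d=1$ and a large number of points. We quote the version in \cite[Section 2.3]{JLO2}, where the number $k_0$ is obtained following \cite{BM,Shv}.

\begin{theorem}\label{FP}
Let $m\ge1$ and let $S$ be a finite subset of a unit cube $Q_0$. Let $\Gamma(y,\lambda)$, $y\in S$, be a $(C_w,1)$-convex shape field of $\R^d$-valued $(m-1)$-jets; here products are $(m-1)$-jets and \eqref{Cw} is imposed for $|\alpha|\le m-1$. Suppose that each subset of $S$ with at most $k_0$ points carries jets $P_y\in\Gamma(y,\lambda)$ with $|\da(P_y-P_z)(y)|\le\lambda|y-z|^{m-|\alpha|}$ for $|\alpha|\le m-1$. Then there is an $F\in C^m(Q_0,\R^d)$ with $m$-th derivatives bounded by $C\lambda$ and with $\pi_yJ_yF\in\Gamma(y,C\lambda)$ on $S$. Here $C$ depends only on $m,n,d,C_w$.
\end{theorem}

\textbf{Standing assumption.} Until the proof of Theorem \ref{main}, the fibers of $H=H_0$ are closed and $\cR_x$-convex. We set $H(x)=\vp$ for $x\notin E$. By Whitney's extension theorem for finite sets, this does not change the refinements over $E$.

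Define, with $\inf\emptyset=\infty$,
\[
\omega_j(x,P)=\inf\{\osc_x\bP:\bP\text{ is a weak section of }H_j\text{ near }x\text{ through }P\}.
\]

\begin{lemma}\label{omega}
For all $j$, the sets $H_j(x)$ and $\{P:\omega_j(x,P)<\eps\}$ are $\cR_x$-convex, and
\[
H_{j+1}(x)=\{P\in H_0(x):\omega_j(x,P)=0\}.
\]
If $H$ is affine or $m=0$, then every $H_j(x)$ is closed.
\end{lemma}

\begin{proof}
We induct on $j$, assuming that $H_j$ has $\cR_x$-convex fibers. Lemma \ref{fields}(1) gives the $\cR_x$-convexity of $\{\omega_j<\eps\}$. The formula will then give that of $H_{j+1}(x)$.

Let $P\in H_0(x)$ and $\omega_j(x,P)=0$. Since $\omega_j$ increases with $j$, we have $P\in H_j(x)$. Restricting a weak section to a finite set, and moving its values slightly into the fibers, gives \eqref{GR}. So $P\in H_{j+1}(x)$.

Conversely, let $P\in H_{j+1}(x)$ and $\eps>0$. Let $U=B(x,\delta)$, with $\delta<1/2$ as in \eqref{GR}. Put $H'(x)=\{0\}$, and $H'(y)=\overline{H_j(y)}-P$ for $y\ne x$. We claim that each finite $S\subset U$ carries a field with values in $H'$ and norm at most $C\eps$. This is clear if $m=0$. If $m\ge1$, let
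\[
\Gamma(y,\lambda)=\pi_y\{R\in H'(y):|R|_{y,1}\le\lambda\}.
\]
Given $R_1,R_2$ in the set in braces, and $Q_1,Q_2$ as in \eqref{Cw}, the jet $R=R_2+J_y(Q_1^2)\odot_y(R_1-R_2)$ lies in $H'(y)$ by Lemma \ref{module}. Leibniz's rule gives $|R|_{y,1}\le C\lambda$. So $\Gamma$ is $(C,1)$-convex, and Theorem \ref{FP} applies with $\lambda=\eps$. Lifting the resulting $(m-1)$-jets to $H'$ proves the claim, by Taylor's theorem and Lemma \ref{fields}(3). By Tychonoff's theorem there is such a field on all of $U$. Hence $\omega_j(x,P)\le C\eps$.

Finally, the refinement of an affine bundle is affine. If $m=0$, closedness follows by induction from the formula and Lemma \ref{fields}(3).
\end{proof}

\section{Convex sets and hyperplanes}\label{sec:convex}

For distinct points $x,y$, put
\[
s=|y-x|,\qquad u=(y-x)/s,\qquad\ell(z)=(z-y)\cdot u,\qquad\sigma P(z)=P(z-\ell(z)u).
\]
Thus $\sigma$ records the restriction to the hyperplane through $y$ orthogonal to $u$. We abbreviate $\ell\odot_yV$ to $\ell V$ and $\pi_y$ to $\pi$. Then $\sigma(\ell\vp)=0$.

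Let $V\subset\vp$ be a subspace with $\ell V\subset V$. Put $a(V)=\dim(V\cap\cT_y)$, and let $b(V)$ be the dimension of the space of elements of $\pi V$ that are homogeneous of degree $m-1$ about $y$. These two spaces are the kernels of multiplication by $\ell$ on $V$ and on $\pi V$. Therefore
\begin{equation}\label{count}
\dim(V/\ell V)=a(V),\qquad\dim(\pi V/\pi\ell V)=b(V).
\end{equation}
Since $\ell$ is nilpotent, we also have Nakayama's lemma, for $V$ and likewise for $\pi V$:
\begin{equation}\label{nak}
V=V'+\ell V\quad\Longrightarrow\quad V=V'+\ell V'+\ell^2V'+\cdots.
\end{equation}

A polynomial homogeneous about $x$ is determined by its restriction to a hyperplane missing $x$. By scaling and compactness, $|\sigma A|_{y,s}\ge c|A|$ for $A\in\cT_x$. Given a subspace $T\subset\cT_x$, define $\Lambda:\vp\to T$ by requiring $\sigma\Lambda P$ to be the orthogonal projection of $\sigma P$ onto $\sigma T$, for the norm $|\cdot|_{y,s}$. Then
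\[
\Lambda|_T=\mathrm{id},\qquad\Lambda(\ell\vp)=0,\qquad|\Lambda P|\le C|P|_{y,s}.
\]

\begin{definition}
We say that $H_j$ \underline{surrounds} $(x,P,T)$ if there is a $\rho>0$ such that $\Lambda(\overline{H_j(y)}-P)\supset B_T(\rho)$ for all $y\ne x$ near $x$.
\end{definition}

For $T=0$, this says only that the nearby fibers are nonempty.

\begin{lemma}\label{thick}
There is a constant $c_0>0$ with the following property. Suppose $\omega_j(x,\cdot)<\eps$ on $P+B_T(\rho)$, where $0<\eps\le c_0\rho$. Then there is a weak section $\be$ of $H_j$ through $P$, on a ball $U$ centered at $x$, with $[\be]_U<\eps$. Moreover, for each $y\in U\setminus\{x\}$ there is a linear map $G:T\to\vp$ such that
\[
\Lambda GA=A,\qquad|GA-A|_{y,s}\le C\eps|A|/\rho,\qquad\omega_j(y,e_y+GA)<\eps\ \text{ if }|A|\le c\rho.
\]
In particular, $H_j$ surrounds $(x,P,T)$.
\end{lemma}

\begin{proof}
The case $T=0$ is trivial. Otherwise let $A_1,\dots,A_r$ be an orthonormal basis of $T$. Take weak sections $\bP_i^\pm$ through $P\pm\rho A_i$ with seminorms less than $\eps$ on a common ball, and let $\be$ be their average. Define $G_0A_i=(P^+_{i,y}-P^-_{i,y})/2\rho$. For $|A|\le\rho/r$, the jet $e_y+G_0A$ is the value at $y$ of a convex combination of the $\bP_i^\pm$. Also $|G_0A-A|_{y,s}\le C\eps|A|/\rho$. So $G=G_0(\Lambda G_0)^{-1}$ works if $c_0$ is small. The last assertion follows because $|\Lambda(e_y-P)|\le C\eps$.
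\end{proof}

We now define the dimension used in the induction. For $T\subset\cT_x$, let $\beta(T)=\min_{y\ne x}\dim\pi\sigma T$. We consider two cases.

\textbf{Case I} ($H$ is affine or $m=0$). Put $\phi(T)=\dim T$ and $M=N$.

\textbf{Case II} ($m\ge1$). Put $\phi(T)=\dim T+\min\{\beta(T),N'-1\}$ and $M=N+N'-1$.

\begin{lemma}\label{beta}
Let $m\ge1$, let $W$ be an $\cR_x$-submodule, and let $T=W\cap\cT_x$. Then $\beta(T)\ge b(W)$, with $b(W)$ computed at $x$. Also $b(W)<N'$ unless $T=\cT_x$.
\end{lemma}

\begin{proof}
Let $A'\in\pi_xW$ be homogeneous of degree $m-1$ about $x$. Then $\ell_0A'\in T$ for every linear form $\ell_0$ in $z-x$. This gives the second assertion. For $\ell_0(z)=(z-x)\cdot u/s$ we have $\pi\sigma(\ell_0A')=\sigma A'$, which determines $A'$. This gives the first.
\end{proof}

In both cases, therefore, $\phi(T)\le M$, with equality exactly when $T=\cT_x$.

\section{Termination Lemma}\label{sec:term}

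\begin{lemma}[Termination]\label{term}
Let $L$ be as in Theorem \ref{main}. If $H_L(y)\ne\emptyset$ for all $y$ near $x$, then $H_{L+1}(x)=H_L(x)$.
\end{lemma}

We have $L=M$ except in the second line of \eqref{L}, which is treated in Section \ref{sec:plane}. When $L=M$, Lemma \ref{term} is the case $T=0$, $j=M$ of the next result.

\begin{lemma}\label{ind}
Let $j\ge0$, $T\subset\cT_x$, $\rho>0$ and $P+B_T(\rho)\subset H_j(x)$. Then $P\in H_{j+1}(x)$ under either of the following hypotheses:
\begin{itemize}
\item[(i)] $\phi(T)+j>M$;
\item[(ii)] $\phi(T)+j\ge M$, and $H_j$ surrounds $(x,P,T)$.
\end{itemize}
\end{lemma}

\begin{proof}
We induct on $j$.

\textbf{Base case.} For $j=0$, (i) is impossible and (ii) forces $T=\cT_x$. Then $\ker\Lambda=\ell\vp$ by \eqref{count}. For $y\ne x$ near $x$ we have $\Lambda W(H_0(y))=T$, so $W(H_0(y))=\vp$ by \eqref{nak}. The fiber $H_0(y)$ is thus invariant under $\ker\Lambda$, and it meets $P+\ker\Lambda$. Hence $P\in H_0(y)$. So $P$ is itself a section near $x$.

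\textbf{Induction step.} Let $j\ge1$ and $r=\dim T$. By Lemma \ref{omega}, $\omega_{j-1}(x,\cdot)=0$ on $P+B_T(\rho)$. Let $\eps>0$ be small, and take $\be$ and $G$ from Lemma \ref{thick} for $H_{j-1}$. For $y\ne x$ near $x$, put
\[
K=\overline{H_j(y)},\qquad\Omega=\{Q:\omega_{j-1}(y,Q)<\eps\},\qquad W=W(H_{j-1}(y)),\qquad\hW=W(\Omega),
\]
and $T^+=W\cap\cT_y$, $\delta=2\eps/c_0$. Then $K\subset\overline\Omega\subset\overline{H_{j-1}(y)}$, and $e_y+G(B_T(c\rho))\subset\Omega$. We will show that
\begin{equation}\label{goal}
K\text{ meets }e_y+B_{T^+}(2\delta).
\end{equation}
How small $\eps$ must be will not depend on $y$. Given \eqref{goal}, Lemma \ref{fields}(3) turns $\be$ into a weak section of $H_j$ through $P$ with seminorm at most $C\eps$. So $\omega_j(x,P)=0$, as required.

\begin{claim}\label{center}
Suppose $\phi(T^+)+j-1\ge M$ and $\ri\Omega\subset H_{j-1}(y)$. If $Q+B_{T^+}(\delta)\subset\overline\Omega$, then $Q\in K$.
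\end{claim}

Indeed, moving $Q$ slightly toward a point of $\ri\Omega$ gives jets $Q'\to Q$ with $Q'+B_{T^+}(\delta/2)\subset\ri\Omega$. By Lemma \ref{thick}, $H_{j-1}$ surrounds $(y,Q',T^+)$. The induction hypothesis (ii) gives $Q'\in H_j(y)$, which proves the claim.

\textbf{Step 1: counting dimensions.} If $\phi(T^+)+j-1>M$, the induction hypothesis (i) gives $\ri H_{j-1}(y)\subset H_j(y)$, so $e_y\in K$. We may therefore assume
\begin{equation}\label{small}
\phi(T^+)\le M-j+1.
\end{equation}
The right side is at most $\phi(T)$ under (i), and at most $\phi(T)+1$ under (ii).

Since $G(T)\subset\hW$, we have $\Lambda\hW=T$. So \eqref{count} gives $r\le a(\hW)\le a(W)$. In Case II we also have, for small $\eps$,
\begin{equation}\label{chain}
\beta(T)\le\dim\pi\sigma\hW\le\dim\pi\sigma W\le b(W)\le\beta(T^+).
\end{equation}
The first inequality holds because $G$ is close to the inclusion, rank is lower semicontinuous, and the set of directions $u$ is compact. The last two follow from \eqref{count} and Lemma \ref{beta}. In both cases we obtain
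\[
\phi(T^+)-\phi(T)\ge a(W)-r\ge0.
\]
Hence $a(W)=r$ under (i), and $a(W)\le r+1$ under (ii).

\textbf{Step 2: hypothesis (i).} Here $W\cap\ker\Lambda=\ell W$, so $\hW=W$ by \eqref{nak}. In particular $\ri\Omega\subset H_{j-1}(y)$. By Lemma \ref{module}, $\overline\Omega$ contains $e_y+w$ whenever $w\in W$ and $|\Lambda w|\le c\rho$. So it contains $e_y+B_{T^+}(\delta)$. Since $\phi(T^+)+j-1\ge\phi(T)+j-1\ge M$, Claim \ref{center} gives $e_y\in K$.

\textbf{Step 3: hypothesis (ii).} For small $\eps$ we now have
\begin{equation}\label{surr}
\Lambda(K-e_y)\supset B_T(\rho_1),
\end{equation}
with $\rho_1>0$ independent of $y$ and $\eps$. Suppose first that $a(\hW)=r$. Then $\hW\cap\ker\Lambda=\ell\hW$, and $W(K)=\hW$ by \eqref{nak}. So $K$ is invariant under $\ell\hW$ and meets $e_y+\ell\hW$. Thus $e_y\in K$.

There remains the case $a(\hW)=a(W)=r+1$. Then $T^+\subset\hW$ and $\phi(T^+)+j-1\ge M$. We check the other hypothesis of Claim \ref{center}, that $\ri\Omega\subset H_{j-1}(y)$. It is clear when $H_{j-1}(y)$ is closed, which covers Case I and $j=1$.

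In Case II with $j\ge2$, \eqref{small} shows that $T^+\ne\cT_y$. Lemma \ref{beta} then gives
\[
r+1+b(W)\le\phi(T^+)\le\phi(T)+1\le r+1+\beta(T).
\]
So the first three inequalities in \eqref{chain} are equalities. By \eqref{count} and \eqref{nak}, $\pi\hW=\pi W$. As $T^+\subset\hW$, we get $\hW=W$, and hence $\ri\Omega\subset\ri H_{j-1}(y)$. Claim \ref{center} is therefore available in Steps 4 and 5.

\textbf{Step 4: $K$ is invariant under $\ell\hW$.} Use \eqref{surr} to choose points of $K-e_y$ lying over $\pm\rho_1A_i$, where $(A_i)$ is an orthonormal basis of $T$. Averaging as in Lemma \ref{thick}, we find $R\in K$ and a subspace $V'\subset W(K)$, mapped bijectively onto $T$ by $\Lambda$, such that $R+v\in K$ for $v\in V'$ with $|\Lambda v|\le c\rho_1$. Put $V=V'+\ell\hW$. Then $\ell V\subset V$, and
\[
R+\{w\in V:|\Lambda w|\le c\rho_1\}\subset\overline\Omega.
\]
If $T^+\subset V$, Claim \ref{center} applies to every point of $R+\ell\hW$. So $K$ contains this affine subspace and is invariant under $\ell\hW$.

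If $T^+\not\subset V$, then $\dim(V/\ell V)=a(V)\le r=\dim(V/\ell\hW)$. Hence $\ell V=\ell\hW$, and $V=V'+\ell V$. By \eqref{nak}, $V\subset W(K)$. Thus $\ell\hW\subset\ell W(K)$, and Lemma \ref{module} applies.

\textbf{Step 5: conclusion.} Write $\hW=G(T)\oplus\R D\oplus\ell\hW$ with $\Lambda D=0$, and let $h(w)$ be the coefficient of $D$ in $w$. Let $A\in B_{T^+}(2\delta)$. By \eqref{surr} and Step 4, the line $e_y+A+\R D$ meets $K$. This line also contains the point
\[
e_y+A-h(A)D\in e_y+G\Lambda A+\ell\hW\subset\overline\Omega.
\]
Suppose \eqref{goal} fails. By convexity of $K$, all numbers $t$ such that $e_y+A+tD\in K$ for some $A\in B_{T^+}(2\delta)$ have the same strict sign. Replacing $D$ by $-D$ if necessary, we may assume they are positive. If $h(A)\ge0$, then $e_y+A$ lies between $e_y+A-h(A)D$ and a point of $K$. So $e_y+A\in\overline\Omega$.

The set $B_{T^+}(2\delta)\cap\{h\ge0\}$ contains a ball of radius $\delta$ in $T^+$. If $A$ is its center, Claim \ref{center} gives $e_y+A\in K$. This contradiction proves \eqref{goal}.
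\end{proof}

\section{Scalar functions on the plane}\label{sec:plane}

In this section $(n,d)=(2,1)$, $m\ge2$, and we are in Case II, with $M=2m$. We prove Lemma \ref{term} with $L=2m-1$.

The kernel of $\pi$ on $\sigma\mathcal P$ is a line, so $\beta(T)\ge\dim T-1$. Hence $\phi(T)\ge3$ if $\dim T=2$, and $\phi(T)\ge4$ if $\dim T\ge3$.

We also need to know the small ideals $W\subset\cR_y$. A nonzero form of degree at most $m-2$ generates at least three independent forms of degree $m$. So do two independent forms of degree $m-1$. Consequently, if $a(W)\le1$ then $W\subset\cT_y$. If $a(W)=2$ and $W\not\subset\cT_y$, then
\begin{equation}\label{ideal}
W=\R g\oplus\{g_0l:l\text{ a linear form about }y\},
\end{equation}
where $g_0=\pi g$ is a nonzero form of degree $m-1$ about $y$.

\begin{lemma}\label{plane}
Let $j=2m-2$, let $T\subset\cT_x$ be a line, and let $P+B_T(\rho)\subset H_j(x)$. Suppose that $H_j$ surrounds $(x,P,T)$ and that $H_{j+1}(x)$ meets $P+T$. Then $P\in H_{j+1}(x)$.
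\end{lemma}

\begin{proof}
We keep the notation from the proof of Lemma \ref{ind}, with $r=1$. Constants may now depend on the data of the lemma, but not on $y$, $\eps$ or $\eta$. It suffices to show, for small $\eta>0$ and then sufficiently small $\eps$, that $K$ meets $e_y+B_{T^+}(2\eta)$.

If $a(W)\ge3$, the start of Step 1 gives $e_y\in K$. If $a(\hW)=1$, so does the start of Step 3. So assume $a(\hW)=a(W)=2$; then $\phi(T^+)+j-1\ge M$. If $\hW=W$, Claim \ref{center} and Steps 4 and 5 apply. We are left with the case in which $W$ has the form \eqref{ideal} and $\hW=T^+$.

Take coordinates centered at $y$ with first axis along $u$, and normalize $g_0$ to have unit coefficient vector. Both $K$ and $\Omega$ lie in the plane $e_y+T^+$. We identify its point $e_y+g_0l$ with the linear form $l$. After changing the sign of $g$ if necessary, Lemma \ref{module} gives a $t_0>0$ with
\[
e_y+t_0g+T^+\subset\ri H_{j-1}(y).
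\]

\begin{claim}\label{cones}
Let $l_*$ be a linear form. Suppose that each unit vector $v$ satisfies one of the following:
\begin{itemize}
\item[(a)] $l_*(v)>l(v)$ for some $l\in K$;
\item[(b)] $|g_0(v)|\,(l_*(v)-l(v))>\eps$ for some $l\in\Omega$.
\end{itemize}
Then $l_*\in H_{j-1}(y)$.
\end{claim}

To prove the claim, put $P_*=e_y+g_0l_*$, which lies in $\overline{H_{j-1}(y)}\subset H_0(y)$. For each $v$ we find an open cone $\mathcal C\ni v$, and fields through $P_*$ of arbitrarily small oscillation at $y$, whose values lie in $\overline{H_{j-2}(z)}$ for $z\in\mathcal C$ near $y$. Given $l$, let $\bP'$ be a weak section of $H_{j-2}$ through $e_y+g_0l+t_0g$.

In case (a) we may assume $l\in H_j(y)$. Let $\bP$ be a weak section of $H_{j-2}$ through $e_y+g_0l$, of small oscillation. The field
\[
\bP+t_0^{-1}(l_*-l)(\bP'-\bP)
\]
passes through $P_*$. By Lemma \ref{fields}(1), its oscillation at $y$ is at most $\osc_y\bP$. It has the required values on the cone $\{l_*>l\}$.

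In case (b), let $\bP$ be a weak section of $H_{j-2}$ through $e_y+g_0l$ with seminorm less than $\eps$. Let $z=tv'$, with $t>0$ small and $v'$ a unit vector near $v$. Then
\[
|P_*(z)-P_z(z)-t^mg_0(v')(l_*-l)(v')|\le\eps t^m,\qquad P'_z(z)-P_z(z)=t_0t^{m-1}g_0(v')+O(t^m).
\]
So $P_*(z)$ lies strictly between $P_z(z)$ and $P'_z(z)$. The ideal $W(H_{j-2}(z))$ contains the unit $P'_z-P_z$, so $\overline{H_{j-2}(z)}$ is invariant under $\fm_z$. It therefore contains $P_*$, and we use the constant field $P_*$.

Finitely many of the cones cover the punctured plane. Fix a subordinate partition of unity that is homogeneous of degree $0$, and patch the fields with it. Lemma \ref{fields}(2) gives $\omega_{j-2}(y,P_*)=0$, and Lemma \ref{omega} proves the claim.

Next we locate the line $G(T)$. Let $A$ be a unit vector in $T$, and write $GA=g_0l_0$. Thus $|l_0|$ is comparable to $1$. Expand $A=\sum_ka_k(z_1+s)^kz_2^{m-k}$. Since $GA\in\cT_y$ and $|GA-A|_{y,s}\le C\eps$, evaluating $\partial_2^{m-k}$ at $y$ gives $|a_k|\le C\eps$ for $k\ge1$. So $g_0l_0=a_0z_2^m+O(\eps)$, with $|a_0|\ge c$. A unit vector $v$ annihilated by $l_0$ therefore has $|v_2|\le C\eps^{1/m}$. It follows that, for all unit vectors $v$,
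\[
|l_0(v)|\le C(|v_2|+\eps^{1/m}),\qquad|g_0(v)|\ge c|v_2|^m-C\eps.
\]
Hence, for $\eps$ small in terms of $\eta$,
\begin{equation}\label{g0}
|l_0(v)|\ge\eta^2\quad\Longrightarrow\quad|g_0(v)|\ge c\eta^{2m}.
\end{equation}

By hypothesis, $P+\kappa A\in H_{j+1}(x)$ for some $\kappa$. Take a weak section of $H_j$ through this jet with seminorm less than $\eps$. Its value at $y$ is a form $l_1\in K$ with $|l_1-\kappa l_0|\le C\eps$.

Suppose now that $K$ misses $e_y+B_{T^+}(2\eta)$. Since $\ell\hW=0$, we can repeat the first part of Step 5 with $\eta$ in place of $\delta$. It shows that, in one of the two half-discs cut from $B_{T^+}(2\eta)$ by $\R l_0$, each point $l_*$ lies between a point $l'\in\R l_0$ with $|l'|\le C\eta$ and a point $l''\in K$. In particular, this half-disc lies in $\overline\Omega$. Let $\Delta$ be the disc of radius $\eta/2$ in it whose center is at distance $\eta$ from both $0$ and $\R l_0$.

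Let $l_*\in\Delta$, and let $v$ be a unit vector for which (a) fails. Then $l_*(v)\le l''(v)$ and $l_*(v)\le l_1(v)$. Since $l_*\neq l''$, we deduce that
\[
l'(v)\le l_*(v)\le l_1(v).
\]
If $|l_0(v)|<\eta^2$, this gives $|l_*(v)|\le C(\eta^2+\eps)$. But $v$ is then within $C\eta^2$ of $\ker l_0$, and $l_*$ has distance at least $\eta/2$ from $\R l_0$, so $|l_*(v)|\ge c\eta$. This is a contradiction. Thus $|l_0(v)|\ge\eta^2$, and one of the forms $l=l'\pm cl_0\in\Omega$ satisfies $l_*(v)-l(v)\ge c\eta^2$. By \eqref{g0}, (b) holds once $\eps$ is small.

Claim \ref{cones} now gives $\Delta\subset H_{j-1}(y)$. Also $\Delta\subset\ri\Omega$. By Lemmas \ref{thick} and \ref{ind}(ii), the center of $\Delta$ lies in $H_j(y)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{term} with $L=2m-1$]
Let $P\in H_L(x)$. Take a weak section $\be$ of $H_{L-1}$ through $P$ with seminorm less than $\eps$. As before, it suffices to show that $\overline{H_L(y)}$ meets $e_y+B_{\cT_y}(C\eps)$ for $y\ne x$ near $x$.

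Let $W=W(H_{L-1}(y))$. If $a(W)\ge2$, Lemma \ref{ind}(i) gives $e_y\in\overline{H_L(y)}$. Otherwise $W\subset\cT_y$ and $\dim W\le1$. Choose $R\in H_L(y)$. We are done unless $|R-e_y|>4\eps/c_0$. In that case, let $Q$ be the point of the segment $[e_y,R]$ at distance $2\eps/c_0$ from $e_y$. The set $Q+B_W(\eps/c_0)$ lies in the open segment. So it lies in $H_{L-1}(y)$, and $\omega_{L-1}(y,\cdot)<\eps$ on it. Lemmas \ref{thick} and \ref{plane} give $Q\in H_L(y)$.
\end{proof}

\section{Main Proof}\label{sec:main}

We construct sections by successive approximation, as in Michael's selection theorem \cite{Mi}. The following partition of unity takes the place of the stratifications in \cite{F06,JLO}. Its point is that the radii are arbitrary while the constant is fixed.

\begin{lemma}\label{pou}
Let $X\subset\R^n$ be compact, and let $\delta:X\to(0,\infty)$ be any function. There are finitely many points $x_i\in X$, not necessarily distinct, and nonnegative functions $\theta_i\in C_c^\infty(B(x_i,\delta(x_i)))$ such that $\sum\theta_i\le1$, with equality near $X$, and
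\[
\sum_i|z-x_i|^{|\alpha|}|\da\theta_i(z)|\le C\qquad(z\in\R^n,\ |\alpha|\le m).
\]
\end{lemma}

\begin{proof}
We construct smooth functions $\Phi_k:\R^n\to[0,1]$ recursively. Given $\Phi_1,\dots,\Phi_{k-1}$, put $\Theta_k=\prod_{l<k}(1-\Phi_l)$. Choose $0<R_k\le2^{-k}$ with $R_k^{|\alpha|}|\da\Theta_k|\le2^{-k}$ for $1\le|\alpha|\le m$. Let $X_k=\{x\in X:\delta(x)\ge R_k\}$.

For $p=1,\dots,2^k$, put $r=4^{-p}R_k$ and take a maximal $r$-separated subset $\{x_{kpi}\}_i$ of $X_k$. Take the usual nonnegative functions $\psi_{kpi}\in C_c^\infty(B(x_{kpi},4r))$. They satisfy $|\da\psi_{kpi}|\le Cr^{-|\alpha|}$ and $\sum_i\psi_{kpi}\le1$, with equality within distance $r$ of $X_k$. Define
\[
\Phi_k=2^{-k}\sum_{p,i}\psi_{kpi},\qquad\theta_{kpi}=2^{-k}\Theta_k\psi_{kpi}.
\]
Then $\sum_{p,i}\theta_{kpi}=\Theta_k-\Theta_{k+1}$. Each $\Phi_k$ equals $1$ near $X_k$, and the $X_k$ cover $X$. By compactness, some $\Theta_{k+1}$ vanishes near $X$, and we stop there.

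If $z\in B(x_{kpi},4^{1-p}R_k)$, then $\sum_{i'}\psi_{kp'i'}(z)=1$ for all $p'<p$. So, for given $z$ and $k$, this happens for at most $2^k\Phi_k(z)+1$ values of $p$. For each such $p$ it happens for at most $C$ values of $i$. By Leibniz's rule, the sum in the lemma is at most
\[
C\sum_k(\Theta_k+2^{-k})(\Phi_k+2^{-k})\le C,
\]
since $\sum_k\Theta_k\Phi_k\le1$.
\end{proof}

\begin{lemma}\label{exist}
Suppose $H_{L+1}(y)=H_L(y)$ for all $y$ near $x$. Then every $P\in H_L(x)$ is the jet at $x$ of a $C^m$ function that is a section of $H$ near $x$.
\end{lemma}

\begin{proof}
Write $H^*=H_L$. Choose a ball $U$ centered at $x$, of radius at most $1/2$, on which $H_{L+1}=H^*$, and on which $H^*$ has a weak section $\bP^0$ through $P$ with $[\bP^0]_U\le1$. Let $X\subset U$ be a smaller closed ball centered at $x$. Let $\mathcal F$ be the set of weak sections of $H^*$ on $U$ of finite norm. By Lemma \ref{omega} and patching with $\bP^0$, every jet in $H^*(y)$, $y\in U$, is the value at $y$ of a member of $\mathcal F$.

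For $\bR\in\mathcal F$, the map $y\mapsto\pi_yR_y$ is continuous on $X$. Choose a sequence $\bR^k\in\mathcal F$ whose maps are uniformly dense among all these maps. Put $\mathbf Z=\sum c_k\bR^k\in\mathcal F$, where $c_k>0$, $\sum c_k=1$ and $\sum c_k\|\bR^k\|_U<\infty$. A supporting hyperplane of $\pi_y\overline{H^*(y)}$ at $\pi_yZ_y$ contains every $\pi_yR^k_y$, and hence the whole set. So
\begin{equation}\label{generic}
\pi_yZ_y\in\ri\pi_y\overline{H^*(y)}=\pi_y\ri H^*(y)\qquad(y\in X).
\end{equation}

Suppose $\bP^k\in\mathcal F$ satisfies $P^k_x=P$ and $\osc_y\bP^k\le2^{-k}$ on $X$. Put
\[
\bQ=\bP^k+t\,|\cdot-x|^{2m+2}(\mathbf Z-\bP^k),
\]
with $0<t<1$ so small that $\|\bQ-\bP^k\|_U\le2^{-k}$. Then $Q_x=P$. For $y\in X\setminus\{x\}$, \eqref{generic} and Lemma \ref{module} give $\pi_yQ_y\in\pi_y\ri H^*(y)$. So $H^*(y)$ contains a jet $Q'_y\in Q_y+B_{\cT_y}(2^{-k})$. Put $Q'_x=P$.

For each $y\in X$, Lemma \ref{omega} gives a weak section $\mathbf S^y$ of $H^*$ through $Q'_y$, on a ball $B(y,\delta(y))\subset U$, with seminorm at most $2^{-k-1}$. Shrink this ball so that $\bQ$ has seminorm at most $3\cdot2^{-k}$ on it, and so that it misses $x$ unless $y=x$. With $x_i,\theta_i$ from Lemma \ref{pou}, put
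\[
\bP^{k+1}=\bQ+\sum_i\theta_i(\mathbf S^{x_i}-\bQ)\in\mathcal F.
\]
Then $P^{k+1}_x=P$, and Lemma \ref{fields}(1) gives $\osc_y\bP^{k+1}\le2^{-k-1}$ on $X$. On the support of $\theta_i$ we have
\[
|\da(S^{x_i}_z-Q_z)(z)|\le C2^{-k}|z-x_i|^{m-|\alpha|}.
\]
Leibniz's rule and Lemma \ref{pou} give $|P^{k+1}_z-P^k_z|_{z,1}\le C2^{-k}$. So $P^k_z$ converges uniformly to a limit $P_z\in\overline{H^*(z)}\subset H(z)$, with $P_x=P$.

It remains to see that the limit is the field of jets of a $C^m$ function. For $|\alpha|=m$, the function $z\mapsto\da P_z(z)$ is continuous on $X$, being a uniform limit of functions whose oscillations tend to $0$. This settles the case $m=0$. If $m\ge1$, the converse of Taylor's theorem shows that $f^k(z)=P^k_z(z)$ is $C^{m-1,1}$, with $(m-1)$-jets $\pi_zP^k_z$. For $|\alpha|=m$ we have $|\da f^k(z)-\da P^k_z(z)|\le C\osc_z\bP^k$ almost everywhere. So, in the interior of $X$, the function $F=\lim f^k$ has the continuous weak derivatives $\da P_z(z)$, $|\alpha|\le m$. Hence $F$ is $C^m$ there, and $J_zF=P_z$.
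\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be admissible. Its fiberwise closure $\overline H$ satisfies the standing assumption, and $H_L\subset(\overline H)_L$. Suppose $H_L$ has nonempty fibers near $x$, and let $P\in H_L(x)$. By Lemmas \ref{term} and \ref{exist}, $P$ is the jet of a local section of $\overline H$. By (A2) and Taylor's theorem, this is a section of $H$ on a smaller neighborhood of $x$. In particular, $P$ survives all refinements.

If $H_{L+1}(x)\ne\emptyset$, then $H_L$ does have nonempty fibers near $x$. This proves (3).

Now suppose that all fibers of $H_L$ are nonempty, and let $P\in H_L(x)$. Cover $E$ by finitely many balls carrying local sections $F_i$, so that only the first ball contains $x$ and $J_xF_1=P$. Take smooth $\theta_i$, compactly supported in these balls, with $\sum\theta_i^2=1$ near $E$. By (A1) and induction on the number of terms, $\sum\theta_i^2F_i$ is a section, and its jet at $x$ is $P$. Since jets of sections survive all refinements, (1) and (2) follow.
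\end{proof}

\section{Sharpness}\label{sec:sharp}

Like the $C^1$ examples in \cite{KZ}, ours are built by repeatedly letting small copies of a configuration accumulate at a point.

\subsection{Systems}
Write $x=(t,x')$, and identify $t$ with the point $(t,0)$ of the first axis. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. There are $N$ monomials $(x')^\alpha e_p$ with $|\alpha|\le m$. Choose
\[
a_2=1,\quad a_3,\dots,a_n\in\big(1,1+\tfrac1{2m+2}\big),\qquad b_1=0,\quad b_2,\dots,b_d\in\big(0,\tfrac12\big),
\]
so that the weights $a\cdot\alpha+b_p$ are distinct. List the monomials as $\mu_1,\dots,\mu_N$, with exponents $\alpha_i$ and weights $0=w_1<\dots<w_N$. Then $|\alpha_i|\le w_i<|\alpha_i|+1$. Put $m_i=m-|\alpha_i|$. Thus $m_i\ge1$ exactly when $i\le N'$.

For $F=(F^1,\dots,F^d)$ and $\mu_i=(x')^{\alpha_i}e_p$, let $F_i(t)=\partial_{x'}^{\alpha_i}F^p(t,0)/\alpha_i!$. This is a $C^{m_i}$ function. Every polynomial is $P=\sum_{i\le N}P_i(t)\mu_i$. Put
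\[
I_k=\{P\in\vp:P_1=\dots=P_k=0\}.
\]
To include the last step of the construction, we add a formal index $N+1$, with $|\alpha_{N+1}|=m$, $m_{N+1}=0$, $w_{N+1}=m+1$, and $F_{N+1}\equiv-1$ for every $F$.

A \underline{system} in an open ball $B$, centered at a point $y$ of the axis, is a family of closed convex sets $\cK(x)\subset\R^d$ equal to $\R^d$ outside a compact subset of $B$. Let $H$ be its bundle. Each system comes with a parameter $0<\eps<1$. A polynomial $P$ is \underline{realized at stage $j$} if $H_j$ has a weak section $\bP$ that equals $P$ outside $B$ and satisfies $\|\bP-P\|_{\R^n}\le\eps$. It is \underline{realized} if $\bP$ can be taken to be a section. All assertions about realization refer only to polynomials with $|P|_{y,1}\le1/\eps$.

Let $\Sigma$ be $\{0\}$ or $[0,\infty)$. Each of the next two statements asserts that, for every $B$ and $\eps$, there is a system with the listed properties.

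\textbf{Statement $\mathsf A(k,j)$}, for $1\le k\le N$.
\begin{itemize}
\item[(N)] Every section has $J_yF\in I_k$.
\item[(R)] Every $P\in I_k$ is realized.
\item[(S)] Every $P\in I_{k-1}$ is realized at stage $j$.
\end{itemize}

\textbf{Statement $\mathsf B(k,j,\Sigma)$}, for $2\le k\le N+1$.
\begin{itemize}
\item[(N)] Every section has $J_yF\in I_{k-1}$ and $\dist(F_k(y),\Sigma)\le\eps(1+|J_yF|_{y,1})$. If $m_k\ge1$, then $F_k(y)\in\Sigma$.
\item[(R)] Every $P\in I_{k-1}$ with $P_k(y)\in\Sigma$ is realized.
\item[(S)] Every $P\in I_{k-1}$ is realized at stage $j$.
\end{itemize}

Requiring $F^1=0$ on a short closed segment of the axis about $y$ gives $\mathsf A(1,-1)$, where (S) is regarded as void. Our goal is $\mathsf B(N+1,L-1,\Sigma)$. Such a system has no section, since $I_N=0$ and $\dist(-1,\Sigma)=1$. Yet $0$ is realized at stage $L-1$, so $H_{L-1}$ has no empty fiber.

\subsection{Accumulation and probes}
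All our constructions follow one scheme. Take $y=0$, a small $t_0>0$, and $t_\nu=2^{-\nu}t_0$. Put $q_\nu=(t_\nu,0)$ and $B_\nu=B(q_\nu,t_\nu/10)$; these balls are disjoint. In $\frac12B_\nu$ we place a subsystem centered at $q_\nu$, with parameter $\eps_\nu$. The $\eps_\nu$ are chosen last, are as small as needed, and tend to $0$. At the origin we require $F^1(0)=0$.

Let $\chi_\nu$ be standard cutoffs supported in $B_\nu$ and equal to $1$ on $\frac12B_\nu$. Let $P\in I_1$ and $Q_\nu\in\vp$. Suppose $\bD_\nu$ vanishes outside $\frac12B_\nu$, and $P+Q_\nu+\bD_\nu$ is a weak section of $H_j$, or a section, on $B_\nu$. Put
\begin{equation}\label{sum}
\bP=P+\sum_\nu(\chi_\nu Q_\nu+\bD_\nu),\qquad\kappa_\nu=|Q_\nu|_{q_\nu,t_\nu}+\|\bD_\nu\|_{\R^n}.
\end{equation}
Away from $0$, the field $\bP$ is then a weak section of $H_j$, or a section, respectively. Since the supports are disjoint,
\[
\|\bP-P\|_{\R^n}\le C\sup\kappa_\nu,\qquad\osc_0\bP\le C\limsup\kappa_\nu.
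\]
If $\kappa_\nu\to0$, it follows that $P\in H_{j+1}(0)$, or that $\bP$ is a section, respectively. For the conclusion $P\in H_{j+1}(0)$, only large $\nu$ matter.

We sometimes add a \underline{probe} to each $B_\nu$. Choose $0<s_\nu\le t_\nu/100n$, $\tau=\tau_\nu\in(0,1)$ and $\varsigma\in\{1,s_\nu\}$, with $\varsigma\tau\le s_\nu$ if $n\ge2$. Confine the subsystem to $B(q_\nu,s_\nu/4)$. Put
\[
p_\nu=(t_\nu+s_\nu,\varsigma\tau^{a_2},\dots,\varsigma\tau^{a_n}),\qquad\gamma_i=\varsigma^{|\alpha_i|}\tau^{w_i},\qquad\lambda_\nu(F)=\sum_p\tau^{b_p}F^p(p_\nu)-\gamma_{N+1}.
\]
The probe is the constraint $\lambda_\nu(F)\in\Sigma$ on the value $F(p_\nu)$. For $P\in\vp$ and $F\in C^m$,
\begin{equation}\label{probe}
\lambda_\nu(P)=\sum_{i\le N+1}\gamma_iP_i(t_\nu+s_\nu),\qquad\lambda_\nu(F)=\lambda_\nu(J_{q_\nu}F)+o(s_\nu^m).
\end{equation}
A polynomial $P$ can be made to satisfy the probe by adding a bump to its first component, supported in $B(p_\nu,s_\nu/4)$, of norm at most
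\begin{equation}\label{bump}
Cs_\nu^{-m}\dist(\lambda_\nu(P),\Sigma).
\end{equation}

\subsection{The induction}

\begin{lemma}\label{pin}
For $2\le k\le N$, $\mathsf B(k,j,\Sigma)$ implies $\mathsf A(k,j)$.
\end{lemma}

\begin{proof}
Use the given systems as subsystems, replacing $\cK$ by $-\cK$ for odd $\nu$. Properties (R) and (S) follow from \eqref{sum} with $Q_\nu=0$. For (N), continuity gives $J_0F\in I_{k-1}$ and $F_k(0)=0$. If $m_k\ge1$, then $F_k$ has a zero in every $[t_{\nu+1},t_\nu]$. By Rolle's theorem, its derivatives up to order $m_k$ vanish at $0$.
\end{proof}

\begin{lemma}\label{single}
For $1\le k\le N$, $\mathsf A(k,j)$ implies $\mathsf B(k+1,j+1,\Sigma)$. Here $j=-1$ if $k=1$.
\end{lemma}

\begin{proof}
Use the given systems as subsystems, and add probes. Fix $\eta>0$, small in terms of $B$ and $\eps$. If $m_{k+1}\ge1$, take $\varsigma=1$ and $\tau^{w_{k+1}}=\eta s_\nu^m$; then $\tau\le s_\nu$, because $w_{k+1}<m$. If $m_{k+1}=0$, take $\varsigma=s_\nu$ and $\tau^{w_{k+1}}=\eta$. In both cases $\gamma_{k+1}=\eta s_\nu^m$.

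For $i>k+1$, the ratio $\gamma_i/\gamma_{k+1}=\tau^{w_i-w_{k+1}}$ has a limit $r_i$. This limit is $0$ in the first case, and is small with $\eta$ in the second. Put
\[
\mathcal L(F)=F_{k+1}(0)+\sum_{i>k+1}r_iF_i(0).
\]

A section has $J_{q_\nu}F\in I_k$, so $J_0F\in I_k$. By \eqref{probe}, $\lambda_\nu(F)/\gamma_{k+1}\to\mathcal L(F)$. Hence $\mathcal L(F)\in\Sigma$, which gives (N).

Let $P\in I_k$. Realize it in the subsystems, and add bumps at the probes. By \eqref{bump}, the bumps have norm at most $C\eta/\eps$, and their norms tend to $0$ if $\mathcal L(P)\in\Sigma$. So \eqref{sum} gives a field close to $P$ that is a section away from $0$, and is a section everywhere if $\mathcal L(P)\in\Sigma$. For (R), apply this to $P-(\mathcal L(P)-P_{k+1}(0))\mu_{k+1}$, and cut off the small difference from $P$ inside $B$.

For (S), it remains to find a jet in $H_{j+1}(0)$ that differs from $P$ by a small element of $\cT_0$; we then use it as the value at $0$. If $k=1$, take $P$. Otherwise put $h_\nu=\lambda_\nu(P)/\gamma_k$, so that $|h_\nu|\le C\gamma_{k+1}/(\eps\gamma_k)$. The polynomial $P-h_\nu\mu_k\in I_{k-1}$ satisfies the probe, and is realized at stage $j$ in the subsystem.

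If $m_k\ge1$, we may choose the $s_\nu$ so small that $\gamma_{k+1}/\gamma_k=o(t_\nu^m)$. Then \eqref{sum} with $Q_\nu=-h_\nu\mu_k$ gives $P\in H_{j+1}(0)$. If $m_k=0$, then $h_\nu=h$ does not depend on $\nu$ and is small with $\eta$. In this case $\mu_k\in\cT_0$, and \eqref{sum} with $Q_\nu=0$ gives $P-h\mu_k\in H_{j+1}(0)$.
\end{proof}

The last lemma uses inequalities to gain two stages at once.

\begin{lemma}\label{double}
Let $2\le k\le N'$, and exclude the case $(n,d,k)=(2,1,m)$. For $\Sigma=[0,\infty)$, $\mathsf B(k,j,\Sigma)$ implies $\mathsf B(k+1,j+2,\Sigma)$.
\end{lemma}

\begin{proof}
\textbf{First accumulation.} Fix $0<\eta<1$. For every $B$ and $\eps$, we construct a system with the following properties. Let $\mathcal Y$ be the set of $P\in I_{k-1}$ such that
\[
P_k(t)=\psi\,(t-y)^{m_k}\quad\text{for some $\psi$ with}\quad\psi+\eta P_{k+1}(y)\ge0.
\]
Then every section has $J_yF\in\mathcal Y$, every $P\in\mathcal Y$ is realized, and every $P\in I_k$ is realized at stage $j+1$.

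As subsystems take the given ones, with $\cK(x)$ replaced by $t_\nu^{m_k-1/2}\mu_k(x)-\cK(x)$. They impose
\begin{equation}\label{cap}
J_{q_\nu}F\in I_{k-1},\qquad F_k(t_\nu)\le t_\nu^{m_k-1/2}.
\end{equation}
Fix $\zeta\in(0,1)$, small in terms of $\eps$. Add probes with $\varsigma=1$, where $\tau$ and $s_\nu$ are defined by
\[
\tau^{w_{k+1}-w_k}=\eta t_\nu^{m_k},\qquad\zeta s_\nu^m=\tau^{w_k}t_\nu^{m_k}.
\]

We check that these choices are allowed. We have $\tau^{w_{k+1}}=\eta\zeta s_\nu^m$. If $n\ge2$, then $w_{k+1}\le w_{N'+1}=m$, so $\tau\le s_\nu$. Next, $s_\nu/t_\nu\to0$ as $t_\nu\to0$ provided that
\[
m_kw_k>|\alpha_k|(w_{k+1}-w_k).
\]
This is clear if $\alpha_k=0$. Otherwise $x_2\mu_k$ is on our list, so $w_{k+1}-w_k\le1$. The inequality can then fail only if $m_k=1$, $w_k=m-1$ and $w_{k+1}=m$. That would make $\mu_k$ the only monomial of degree $m-1\ge1$, which is the excluded case. We take $t_0$ so small that $s_\nu\le t_\nu/100n$.

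Let $F$ be a section, and let $f$ be the Taylor polynomial of degree $m_k$ of $F_k$ at $0$. From \eqref{probe} and \eqref{cap} we get $J_0F\in I_{k-1}$ and
\[
f(t_\nu+s_\nu)\ge-\eta F_{k+1}(0)t_\nu^{m_k}-o(t_\nu^{m_k}),\qquad f(t_\nu)\le t_\nu^{m_k-1/2}+o(t_\nu^{m_k}).
\]
So the lowest nonzero term of $f$ cannot have degree less than $m_k$. Thus $f=\psi t^{m_k}$, and the first inequality gives $J_0F\in\mathcal Y$.

Now let $P\in I_{k-1}$ have $P_k=\psi t^{m_k}$. For small $t_0$ it satisfies \eqref{cap}, so it is realized in the subsystems. The ratio $\lambda_\nu(P)/(\zeta s_\nu^m)$ is bounded by $C/\eps$ and tends to $\psi+\eta P_{k+1}(0)$. By \eqref{bump} and \eqref{sum}, we obtain a field close to $P$ that is a section away from $0$. It is a section everywhere if $P\in\mathcal Y$.

If $P\in I_k$, this field is a weak section of $H_{j+1}$, because $P\in\overline{H_{j+1}(0)}$. To see this, let $h>0$. For large $\nu$, the polynomial $P+h\mu_k\in I_{k-1}$ satisfies the probe, since $\lambda_\nu(P+h\mu_k)/\gamma_k\to h$. It is also realized at stage $j$ in the subsystem. So $P+h\mu_k\in H_{j+1}(0)$, and we let $h\to0$.

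\textbf{Second accumulation.} Fix $\eta$, small in terms of $\eps$. Use the systems just constructed as subsystems, all with this same $\eta$, and add no probes.

A section has $J_{q_\nu}F\in I_{k-1}$ and $F_k(t_\nu)=0$ for all $\nu$. By Rolle's theorem, $J_0F\in I_k$. Letting $\nu\to\infty$ in
\[
F_k^{(m_k)}(t_\nu)/m_k!+\eta F_{k+1}(t_\nu)\ge0
\]
gives $F_{k+1}(0)\ge0$. This proves (N).

For $P\in I_k$, put
\[
Q_\nu=\eta\max\{0,-P_{k+1}(t_\nu)\}\,(t-t_\nu)^{m_k}\mu_k.
\]
Then $P+Q_\nu$ is realized in the $\nu$-th subsystem, and $|Q_\nu|_{q_\nu,t_\nu}\le C\eta/\eps$. So \eqref{sum} gives a field close to $P$ that is a section away from $0$. If $P_{k+1}(0)\ge0$, then $\kappa_\nu\to0$, which proves (R). In any case $P$ is realized at stage $j+1$ in every subsystem, so $P\in H_{j+2}(0)$. This proves (S).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Start from $\mathsf A(1,-1)$, and apply Lemmas \ref{single} and \ref{pin} alternately with $\Sigma=\{0\}$. We reach $\mathsf B(N+1,N-1,\{0\})$. The points with $\cK(x)\ne\R^d$ form a compact set $E$, on which each $\cK(x)$ is an affine hyperplane. This gives the first example for $L=N$, and so also for $m=0$.

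For $m\ge1$, take $\Sigma=[0,\infty)$. Lemma \ref{single} gives $\mathsf B(2,0,\Sigma)$. Apply Lemma \ref{double} for $k=2,\dots,N'$, and then Lemmas \ref{pin} and \ref{single} for $k=N'+1,\dots,N$. We reach the index $N+1$ at stage
\[
2(N'-1)+(N-N')=N+N'-2.
\]
If $(n,d)=(2,1)$ and $m\ge2$, we use Lemmas \ref{pin} and \ref{single} for $k=m$ as well, and reach stage $2m-2$. In each case we have $\mathsf B(N+1,L-1,\Sigma)$, which is the first example.

For the second example, use these systems as subsystems in one more accumulation. By \eqref{sum}, $0\in H_L(0)$. By Theorem \ref{main}, $H_L$ has an empty fiber in every $B_\nu$. Hence $H_{L+1}(0)=\emptyset$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} E. Bierstone and P. D. Milman, $C^m$-norms on finite sets and $C^m$ extension criteria, \emph{Duke Math. J.} 137 (2007), 1--18.
\bibitem{BMP} E. Bierstone, P. D. Milman and W. Paw{\l}ucki, Differentiable functions defined in closed sets. A problem of Whitney, \emph{Invent. Math.} 151 (2003), 329--352.
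\bibitem{Br} A. L. Brown, Set valued mappings, continuous selections, and metric projections, \emph{J. Approx. Theory} 57 (1989), 48--68.
\bibitem{DIZ} M. Drake, A. Israel and S. Zimmerman, The Whitney extension problem in Carnot groups, arXiv:2611.10216.
\bibitem{F06} C. Fefferman, Whitney's extension problem for $C^m$, \emph{Ann. of Math.} 164 (2006), 313--359.
\bibitem{FIL} C. Fefferman, A. Israel and G. K. Luli, Finiteness principles for smooth selection, \emph{Geom. Funct. Anal.} 26 (2016), 422--477.
\bibitem{FL} C. Fefferman and G. K. Luli, The Brenner--Hochster--Koll\'ar and Whitney problems for vector-valued functions and jets, \emph{Rev. Mat. Iberoam.} 30 (2014), 875--892.
\bibitem{G58} G. Glaeser, \'Etude de quelques alg\`ebres tayloriennes, \emph{J. Analyse Math.} 6 (1958), 1--124.
\bibitem{JLO2} F. Jiang, G. K. Luli and K. O'Neill, On the shape fields finiteness principle, \emph{Int. Math. Res. Not.} (2021); arXiv:2010.09827.
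\bibitem{JLO} F. Jiang, G. K. Luli and K. O'Neill, Smooth selection for infinite sets, \emph{Adv. Math.} 407 (2022); arXiv:2109.04905.
\bibitem{KZ} B. Klartag and N. Zobin, $C^1$ extensions of functions and stabilization of Glaeser refinements, \emph{Rev. Mat. Iberoam.} 23 (2007), 635--669.
\bibitem{Mi} E. Michael, Continuous selections. I, \emph{Ann. of Math.} 63 (1956), 361--382.
\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{Shv} P. Shvartsman, The Whitney extension problem and Lipschitz selections of set-valued mappings in jet-spaces, \emph{Trans. Amer. Math. Soc.} 360 (2008), 5529--5550.
\bibitem{W34} H. Whitney, Differentiable functions defined in closed sets. I, \emph{Trans. Amer. Math. Soc.} 36 (1934), 369--387.
\end{thebibliography}
\end{document}
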